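\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for a biofilm model]{A short existence proof for a degenerate and singular cross-diffusion system modeling biofilm growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daus, Mili\v si\'c and Zamponi constructed global weak solutions to a multi-species biofilm model whose diffusion degenerates at zero biomass and is singular at saturation. We give a short, self-contained proof for the same coefficients, reactions and mixed boundary conditions. It rests on the fact that the entropy dissipation is comparable to the Dirichlet integral of an explicit injective function of the unknowns. No regularization is used, and compactness comes directly from Rellich's theorem. The same fact improves the known algebraic decay to an exponential one. In one parameter range, one gradient bound of the original statement is obtained only with a weight; we show that its original derivation fails in that range.
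\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cross-diffusion model of Rahman, Sudarsan and Eberl \cite{RSE} for a biofilm in which several species mix. The diffusion vanishes together with the biomass, and it blows up when the biomass approaches its maximal value. Global weak solutions were constructed by Daus, Mili\v si\'c and Zamponi \cite{DMZ}. Our purpose is to give a simpler proof.

The volume fractions $u=(u_1,\ldots,u_n)$ of the species, with total biomass $M=\sum_i u_i$, solve
\begin{gather}
\pa_t u_i-\alpha_i\Div\Big(p(M)^2\,\na\frac{u_iq(M)}{p(M)}\Big)=r_i(u)\quad\text{in }\Omega\times(0,\infty),\quad i=1,\ldots,n,\label{eq}\\
u(0)=u^0\ \text{ in }\Omega,\qquad u=u_D\ \text{ on }\Gamma_D,\qquad \nu\cdot\na u=0\ \text{ on }\pa\Omega\setminus\Gamma_D.\label{bc}
\end{gather}
Here $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge1$, the set $\Gamma_D\subset\pa\Omega$ has positive surface measure, and the $\alpha_i$ are positive constants. We put
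\[
\cD=\{u\in(0,\infty)^n: M<1\},\qquad \cD_0=\{u\in[0,\infty)^n: M<1\}.
\]
The boundary datum $u_D\in\cD$ is constant, with total biomass $M_D$.

The coefficients are those of \cite{DMZ}. The function $p\in C^1([0,1))$ is positive and decreasing, and there are $\kappa,c>0$ with
\begin{equation}\label{p}
\lim_{M\to1}-(1-M)^{1+\kappa}\frac{p'(M)}{p(M)}=c .
\end{equation}
Given $a,b>1$, the function $q$ is defined by $q(0)=0$ and
\begin{equation}\label{q}
q(M)=\frac{p(M)\Phi(M)}{M},\qquad \Phi(M)=\int_0^M\frac{y^a}{(1-y)^b}\,\frac{dy}{p(y)^2}.
\end{equation}

We use the entropy density found in \cite{DMZ}, its relative version, and the entropy variables:
\begin{gather*}
h(u)=\sum_{i=1}^n(u_i\log u_i-u_i+1)+\int_0^M\log\frac{q(y)}{p(y)}\,dy,\\
h^*(u)=h(u)-h(u_D)-h'(u_D)\cdot(u-u_D),\\
w_i=\frac{\pa h^*}{\pa u_i}=\log\frac{u_iq(M)}{p(M)}-\log\frac{u_{D,i}\,q(M_D)}{p(M_D)}.
\end{gather*}
The entropy and its dissipation are
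\[
H[u]=\int_\Omega h^*(u)\,dx,\qquad I[u]=\sum_{i=1}^n\alpha_i\int_\Omega|\psi_i|^2dx,\qquad\text{where }\ \psi_i=p(M)\na\sqrt{\frac{u_iq(M)}{p(M)}}.
\]

Our proof is organized around a map $z=(z_0,\ldots,z_n):\cD_0\to[0,\infty)^{n+1}$, which has one component more than there are species. With $\gamma=b+\kappa-1$, it is given by
\begin{equation}\label{z}
z_0=\Theta(M):=\frac{M^{(a+1)/2}}{(1-M)^{\gamma/2}},\qquad z_i=\sqrt{u_i\,p(M)q(M)}\quad(1\le i\le n).
\end{equation}
We show that $I[u]$ is comparable to $\int_\Omega|\na z(u)|^2dx$ and that $u$ is a continuous function of $z(u)$. In terms of $z$, the dissipation is therefore neither degenerate nor singular.

\subsection{State of the art}
For the single-species equation, see \cite{EZE}. The proof for the system in \cite{DMZ} follows the boundedness-by-entropy method \cite{BDPS,Ju}. Time is discretized, an elliptic term of order greater than $d$ is added, and the resulting problems are solved by the Lax--Milgram and Leray--Schauder theorems. Compactness of $M$ and then of $u$ is obtained from two nonlinear Aubin--Lions lemmas, taken from \cite{CJL} and \cite{ZJ}. Daus, J\"ungel and Zurek \cite{DJZ} later constructed solutions by a finite-volume scheme, for equal $\alpha_i$ and without reactions. Galerkin methods in entropy variables appear in \cite{Eg,JL,BPS}. The last of these papers gives another general existence proof, by a space-time regularization, but it assumes bounded coefficients and a nondegenerate dissipation.

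Besides the entropy, we take the following ideas from \cite{DMZ}: the asymptotics of $pq$, the inversion of $u\mapsto w$ by means of $\Phi$, the use of Poincar\'e's inequality to control $(1-M)^{-\gamma}$ and the reactions, and the splitting of $\psi_i$ by the product rule. All of them are proved again below. Lemma~\ref{lem.comp} is an elementary instance of the tightness principle of Rossi and Savar\'e \cite{RS}. The coercivity argument in Step~1 of Section~\ref{sec.ex} is a classical device of convex analysis, cf.\ \cite[Section~14]{Ro}.

\subsection{Assumptions on the reaction terms}
As in \cite{DMZ}, let $r=r^D+\tilde r$, where $r^D$ and $\tilde r$ are continuous on $\cD_0$ and satisfy on $\cD$
\begin{equation}\label{r}
r^D(u)\cdot w\le\lambda_r\big(1+h^*(u)\big),\qquad
|\tilde r_i(u)|\le\frac{C_r\,u_i^s}{(1-M)^\mu},\qquad
|r_i^D(u)|\le\frac{C_r'}{(1-M)^\eta},
\end{equation}
with $\lambda_r,C_r,C_r'\ge0$, $s>0$, $0\le\mu<b-1$ and $0\le\eta<\gamma$.

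\subsection{Structure of the paper}
Section~\ref{sec.main} states the results, and Section~\ref{sec.aux} contains four short lemmas. Existence is proved in Section~\ref{sec.ex} and exponential decay in Section~\ref{sec.decay}. The Appendix gives the example needed in Remark~\ref{rem}.

\section{Main results}\label{sec.main}

Let $Q_T=\Omega\times(0,T)$, and let $H^1_D$ consist of the functions in $H^1(\Omega)$ with zero trace on $\Gamma_D$. We set
\[
\rho=\min\Big\{1,\frac{\kappa}{b-1}\Big\},\quad m=\frac{1+\rho}{\rho},\quad \ell=\frac{\gamma}{\gamma-\eta},\quad
\theta=\frac{(1+\kappa-b)_+}{2},\quad \sigma=\min\Big\{2,\frac\gamma\kappa\Big\}.
\]
The exponents conjugate to $m$ and $\ell$ are $1+\rho$ and $\gamma/\eta\in(1,\infty]$. The space of test functions is
\[
X=\{\phi\in W^{1,m}(\Omega)\cap L^\ell(\Omega):\ \phi=0\text{ on }\Gamma_D\}.
\]

Let $F_i=p(M)^2\na(u_iq(M)/p(M))$. Since $\sqrt{u_iq/p}=z_i/p$, the product rule gives
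\begin{equation}\label{flux}
\psi_i=\na z_i+\beta_i(u)\na z_0,\qquad F_i=2z_i\psi_i,\qquad\text{where }\ \beta_i(u)=-\frac{p'(M)}{p(M)}\,\frac{z_i}{\Theta'(M)}
\end{equation}
and $\beta_i(0)=0$. The functions $\beta_i$ are bounded (Lemma~\ref{lem.diss}), so \eqref{flux} defines $\psi_i$ and $F_i$ whenever $z(u)\in H^1$. This is also how they are understood in \cite[Section~4, Step~4]{DMZ}. Likewise, $M^{\frac{a+1}2}\na u_i$ means $\na(M^{\frac{a+1}2}u_i)-u_i\na M^{\frac{a+1}2}$.

A \emph{weak solution} of \eqref{eq}--\eqref{bc} is a weakly continuous map $u:[0,\infty)\to L^2(\Omega)^n$, with values in $\cD_0$ a.e., such that for all $T>0$
\[
z(u)-z(u_D)\in L^2(0,T;H^1_D)^{n+1},\qquad F_i,\ \tilde r_i(u)\in L^{1+\rho}(Q_T),\qquad r_i^D(u)\in L^{\gamma/\eta}(Q_T),
\]
and, for all $t\ge0$, $\phi\in X$ and $1\le i\le n$,
\begin{equation}\label{weak}
\int_\Omega\big(u_i(t)-u_i^0\big)\phi\,dx=\int_0^t\!\!\int_\Omega\big(r_i(u)\phi-\alpha_iF_i\cdot\na\phi\big)\,dx\,dt'.
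\end{equation}
As $z$ is injective, the condition on $z(u)$ expresses that $u=u_D$ on $\Gamma_D$.

\begin{theorem}[Existence]\label{thm.ex}
Assume \eqref{p}, \eqref{q} and \eqref{r}, and let $u^0:\Omega\to\cD_0$ be measurable with $H[u^0]<\infty$. Then \eqref{eq}--\eqref{bc} has a weak solution such that, for all $T>0$ and $1\le i\le n$,
\begin{align}
&u_i\ge0,\quad M<1\quad\text{a.e. in }Q_T,\qquad M^{\frac{a+1}2}\in L^2(0,T;H^1(\Omega)),\label{c1}\\
&(1-M)^\theta M^{\frac{a+1}2}\na u_i\in L^2(Q_T),\qquad M^{\frac{a+1}2}\na u_i\in L^\sigma(Q_T),\label{c2}\\
&(1-M)^{1-\kappa}\in L^\infty(0,T;L^1(\Omega)),\qquad (1-M)^{1-b-\kappa}\in L^1(Q_T),\label{c3}\\
&\pa_tu_i\in\big(L^m(0,T;W^{1,m}(\Omega))\cap L^\ell(Q_T)\big)'.\label{c4}
\end{align}
There are constants $C_1,C_2\ge0$, both zero if $\lambda_r=C_r=0$, such that
\begin{equation}\label{ei}
\frac{d}{dt}H[u]+2I[u]\le C_1H[u]+C_2
\end{equation}
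in the sense of distributions on $(0,\infty)$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem}
The initial data of \cite{DMZ} are positive with total biomass bounded away from $1$, so they have finite entropy. Inequality \eqref{ei} is proved there in the same sense as here. If $\kappa\le b-1$, then $\theta=0$ and $\sigma=2$, and Theorem~\ref{thm.ex} contains all of \cite[Theorem~1]{DMZ}.

If $\kappa>b-1$, it contains every assertion of that theorem but one: \cite{DMZ} states $M^{(a+1)/2}\na u_i\in L^2(Q_T)$, and \eqref{c2} falls short of this. The proof in \cite{DMZ} does not establish that bound either. In Section~4, Step~3 of that paper it is inferred from the $L^2$ estimate for $\sqrt{pq}\,\na\sqrt{u_i}$ and the behavior of $q$ at $M=0$. However, for $\kappa>b-1$ the weight $pq$ also vanishes at $M=1$. We show in the Appendix that the unweighted bound then does not follow from bounds on the entropy and its dissipation. We do not know whether solutions satisfy it for some other reason. Our compactness argument does not use it.
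\end{remark}

The proof of Theorem~\ref{thm.ex} is simpler than the earlier one in three respects.
\begin{enumerate}
\item The approximation is the plain implicit Euler--Galerkin scheme. The time difference alone is coercive in $w$, so Brouwer's theorem solves the scheme without regularization or linearization.
\item The single relation $|\psi|\asymp|\na z|$ controls the singularity, provides compactness in space, carries the boundary condition and identifies the flux.
\item The integrated equation shows that the approximations converge weakly at every time. Rellich's theorem then gives strong convergence of all species at once. We need neither estimates of discrete time derivatives nor the compactness results of \cite{CJL,ZJ}.
\end{enumerate}

The same relation gives the long-time behavior.

\begin{theorem}[Exponential convergence to the steady state]\label{thm.decay}
If $\lambda_r=C_r=0$, there is $\lambda>0$, independent of $u^0$, such that the solution constructed for Theorem~\ref{thm.ex} satisfies
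\[
\|u(t)-u_D\|_{L^2(\Omega)}^2\le2H[u^0]\,e^{-\lambda t}\qquad\text{for all }t\ge0.
\]
\end{theorem}

In \cite[Theorem~2]{DMZ} the rate $C/(1+t)$ is proved for $b\ge2$, and exponential decay is observed numerically. We do not revisit the uniqueness theorem of that paper.

\section{Auxiliary results}\label{sec.aux}

The letter $C$ denotes positive constants that depend only on $\Omega$, $\Gamma_D$, $u_D$, the coefficients and the constants in \eqref{r}. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\begin{lemma}[Size of the coefficients]\label{lem.coef}
For $0<M<1$,
\begin{equation}\label{coef}
pq\asymp\frac{M^a}{(1-M)^{b-1-\kappa}},\quad
\frac{\Phi'}{\Phi}\asymp\frac1{M(1-M)^{1+\kappa}},\quad
p\,(\sqrt\Phi)'\asymp\Theta'\asymp\frac{M^{(a-1)/2}}{(1-M)^{(1+b+\kappa)/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=(1-M)^{1+\kappa-b}p^{-2}$. As $M\to1$, we have $\Phi\to\infty$ because $b>1$, and by \eqref{p}
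\[
\frac{G'}{\Phi'}=M^{-a}\Big((b-1-\kappa)(1-M)^\kappa-2(1-M)^{1+\kappa}\frac{p'}p\Big)\to2c .
\]
So $G/\Phi\to2c$ by l'H\^opital's rule. As $M\to0$, both $G$ and $\Phi/M^{a+1}$ have positive limits. Hence $\Phi\asymp M^{a+1}G$ on $(0,1)$, which gives the first two relations. The third follows from $4p^2((\sqrt\Phi)')^2=p^2\Phi'\cdot\Phi'/\Phi$ and $\Theta'/\Theta\asymp1/(M(1-M))$.
\end{proof}

\begin{lemma}[Properties of the entropy]\label{lem.ent}
The Hessian of $h$ satisfies $h''\ge\mathrm{Id}$ on $\cD$. The map $u\mapsto w$ is a bijection $\cD\to\R^n$ with a $C^1$ inverse $U$. The function $h^*$ is continuous on $\cD_0$, and on $\cD$
\begin{equation}\label{ent}
|w_i|\le C|\log u_i|+\frac{C}{(1-M)^{\kappa}},\qquad \frac{(1-M)^{1-\kappa}}{C}-C\le h^*(u)\le \frac{C}{(1-M)^{\kappa}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $g=q/p=\Phi/M$ is the mean of the increasing function $\Phi'$ over $(0,M)$. Thus $g'\ge0$, and
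\[
\xi\cdot h''(u)\xi=\sum_i\frac{\xi_i^2}{u_i}+\frac{g'(M)}{g(M)}\Big(\sum_i\xi_i\Big)^2\ge|\xi|^2 .
\]
In particular $h^*\ge0$. Given $w\in\R^n$, put $v_i=u_{D,i}\,g(M_D)e^{w_i}$. Since $\Phi:(0,1)\to(0,\infty)$ is a diffeomorphism, the equations $u_ig(M)=v_i$ have the unique solution $M=\Phi^{-1}(\sum_jv_j)$, $u_i=Mv_i/\sum_jv_j$, and it is $C^1$ in $w$.

Integrating the second relation in \eqref{coef} from $1/2$ to $M$, we find
\[
|\log g|\le C|\log M|+C(1-M)^{-\kappa}\ \text{ on }(0,1),\qquad \log g\ge C^{-1}(1-M)^{-\kappa}-C\ \text{ on }[\tfrac12,1).
\]
This bounds $w_i$, because $|\log M|\le|\log u_i|$. The difference $h^*-\int_0^M\log g$ is continuous on $\overline\cD$, so one more integration gives the claims on $h^*$. (For $\kappa\le1$ the lower bound follows from $h^*\ge0$.)
\end{proof}

We call $u$ \emph{regular} if $u=U(w)$ with $w\in(H^1_D\cap L^\infty(\Omega))^n$. Such a function takes values in a compact subset of $\cD$. The chain rule therefore applies, \eqref{flux} holds, and $z(u)-z(u_D)\in(H^1_D)^{n+1}$.

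\begin{lemma}[The dissipation as a Dirichlet integral]\label{lem.diss}
The functions $\beta_i$ are bounded and continuous on $\cD_0$. Every regular $u$ satisfies
\begin{gather}
|\na z(u)|\asymp|\psi|,\qquad (1-M)^\theta M^{\frac{a+1}2}|\na u_i|\le C|\psi|\qquad\text{a.e. in }\Omega,\label{key}\\
\|z(u)-z(u_D)\|_{H^1(\Omega)}^2\le CI[u],\qquad\int_\Omega(1-M)^{-\gamma}dx\le C(1+I[u]).\label{poin}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{p}, \eqref{coef} and $z_i\le\sqrt{Mpq}$,
\[
|\beta_i|\le C(1-M)^{-1-\kappa}\cdot M^{\frac{a+1}2}(1-M)^{\frac{1+\kappa-b}2}\cdot M^{\frac{1-a}2}(1-M)^{\frac{1+b+\kappa}2}=CM .
\]
This proves the first claim. Next, $\psi_i=p\na(\sqrt\Phi\,\omega_i)$ with $\omega_i=\sqrt{u_i/M}$. Since $\omega$ is a unit vector, $\sum_i\omega_i\na\omega_i=0$, and hence
\begin{equation}\label{polar}
|\psi|^2=p^2|\na\sqrt\Phi|^2+Mpq\,|\na\omega|^2\asymp|\na z_0|^2+M^{a+1}(1-M)^{1+\kappa-b}|\na\omega|^2 .
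\end{equation}
So $|\na z_0|\le C|\psi|$, and $\psi_i=\na z_i+\beta_i\na z_0$ gives $|\na z|\asymp|\psi|$. The second part of \eqref{key} follows from \eqref{polar}, since $|\na u_i|\le|\na M|+2|\na\omega|$ and $|\na M^{(a+1)/2}|\le|\na z_0|$. Finally, \eqref{poin} follows from Poincar\'e's inequality in $H^1_D$ and $(1-M)^{-\gamma}\le C(1+z_0^2)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem.comp}
Let $u^N:Q_T\to\cD_0$ be measurable, with $z(u^N)$ bounded in $L^2(0,T;H^1(\Omega))$. If $u^N(t)\rightharpoonup u(t)$ weakly in $L^2(\Omega)$ for every $t$, then $u^N\to u$ strongly in $L^2(Q_T)$.
\end{lemma}

\begin{proof}
For $z\in[0,\infty)^{n+1}$ let
\begin{equation}\label{Y}
Y_i(z)=\min\Big\{M,\frac{z_i^2}{p(M)q(M)}\Big\}\quad\text{with }M=\Theta^{-1}(z_0),\qquad Y_i(z)=0\ \text{ if }z_0=0 .
\end{equation}
The map $Y$ is bounded and continuous, and $Y\circ z$ is the identity on $\cD_0$. By Rellich's theorem, the functions $f:\Omega\to\cD_0$ with $\|z(f)\|_{H^1}\le R$ therefore form a relatively compact subset $K_R$ of $L^2(\Omega)^n$.

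Let $E_N=\{t\in(0,T):u^N(t)\in K_R\}$. A weakly convergent sequence in $K_R$ converges strongly, so $\mathbf 1_{E_N}(t)\|u^N(t)-u(t)\|_{L^2}^2\to0$ for every $t$. Moreover $\|u^N(t)-u(t)\|^2_{L^2}\le n|\Omega|$, and by Chebyshev's inequality the complement of $E_N$ has measure $O(R^{-2})$, uniformly in $N$. Dominated convergence gives $\limsup_N\|u^N-u\|_{L^2(Q_T)}^2=O(R^{-2})$. Now let $R\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm.ex}}\label{sec.ex}

We first fix $C_1$ and $C_2$. Since $u_i^s|\log u_i|$ is bounded and $\mu+\kappa<\gamma$, estimates \eqref{r} and \eqref{ent} give, for every $\eps>0$,
\[
|\tilde r(u)\cdot w|\le C(1-M)^{-\mu-\kappa}\le\eps(1-M)^{-\gamma}+C_\eps .
\]
We take $\eps$ small and use \eqref{poin} and the first condition in \eqref{r}. This yields
\begin{equation}\label{react}
\int_\Omega r(u)\cdot w\,dx\le2I[u]+C_1H[u]+C_2\qquad\text{for all regular }u,
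\end{equation}
with $C_1=\lambda_r$. If $C_r=0$, then $\tilde r=0$ and we take $C_2=\lambda_r|\Omega|$.

\medskip\noindent
{\bf Step 1: discretization.}
The space $X$ is separable, and truncation shows that its bounded elements are dense. Choose finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset X\cap L^\infty(\Omega)$ whose union is dense in $X$. As $m\ge2$, these spaces lie in $H^1_D$, and their union is dense in $L^2(\Omega)$.

Let $N>2C_1$, $\tau=1/N$ and $\bar u^0=(1-\tau)u^0+\tau u_D$. The function $\bar u^0$ takes values in a compact subset of $\cD$, and $H[\bar u^0]\le H[u^0]$ by convexity. Suppose that $\bar u^{j-1}$ is given, with values in a compact subset of $\cD$. Define $P:V_N^n\to V_N^n$ by
\[
(P(w),\phi)_{L^2}=\int_\Omega\Big((u-\bar u^{j-1})\cdot\phi+\tau\sum_i\alpha_iF_i\cdot\na\phi_i-\tau\, r(u)\cdot\phi\Big)dx,\qquad\phi\in V_N^n,
\]
where $u=U(w)$ and $F_i$ is the flux of $u$. We look for a zero of $P$.

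We have $F_i=z_i^2\na w_i$ and $2\psi_i=z_i\na w_i$. Hence $P$ is continuous, $F_i\cdot\na w_i=4|\psi_i|^2$, and \eqref{react} gives
\begin{equation}\label{Pw}
(P(w),w)_{L^2}\ge\int_\Omega w\cdot(u-\bar u^{j-1})\,dx+\tau\big(2I[u]-C_1H[u]-C_2\big).
\end{equation}
By convexity,
\begin{equation}\label{cvx}
w\cdot(u-\xi)\ge h^*(u)-h^*(\xi)\qquad\text{for all }\xi\in\cD .
\end{equation}
Choose $\delta>0$ such that the closed $\delta$-neighborhood $K$ of the range of $\bar u^{j-1}$ lies in $\cD$. Apply \eqref{cvx} pointwise with $\xi=\bar u^{j-1}+\delta w/|w|$, reading $w/|w|$ as $0$ where $w=0$. Then
\[
w\cdot(u-\bar u^{j-1})\ge\delta|w|+h^*(u)-\max_Kh^* .
\]
Since $\tau C_1\le1$ and $H[u]\ge0$, inequality \eqref{Pw} implies
\[
(P(w),w)_{L^2}\ge\delta\|w\|_{L^1}-|\Omega|\max_Kh^*-\tau C_2 .
\]
The right-hand side is positive on large spheres of $V_N^n$. By Brouwer's theorem, a continuous vector field $P$ on a Euclidean space with $(P(w),w)\ge0$ on a sphere about the origin has a zero \cite[Section~9.1]{Ev}. Let $w^j$ be such a zero. The function $\bar u^j=U(w^j)$ is regular, so the construction continues for all $j\ge1$. Now \eqref{Pw} and \eqref{cvx} with $\xi=\bar u^{j-1}$ give
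\begin{equation}\label{dei}
\frac{H[\bar u^j]-H[\bar u^{j-1}]}\tau+2I[\bar u^j]\le C_1H[\bar u^j]+C_2 .
\end{equation}

\medskip\noindent
{\bf Step 2: uniform estimates.}
Put $u^N(t)=\bar u^{\lceil t/\tau\rceil}$ for $t>-\tau$, and let $M^N,z^N,\psi^N,F^N$ be the associated quantities. Fix $T>0$. As $\tau C_1\le1/2$, inequality \eqref{dei} implies $H[\bar u^j]\le(1+2\tau C_1)(H[\bar u^{j-1}]+\tau C_2)$. We iterate this, then sum \eqref{dei} over $j$ and apply \eqref{poin}. The result is
\begin{equation}\label{bounds}
\sup_{t\le T}H[u^N(t)]+\|\psi^N\|_{L^2(Q_T)}+\|z^N\|_{L^2(0,T;H^1)}+\int_{Q_T}(1-M^N)^{-\gamma}\,dx\,dt\le C_T,
\end{equation}
with $C_T$ independent of $N$. By \eqref{coef},
\begin{equation}\label{zi}
z_i^2\le C(1-M)^{-(b-1-\kappa)_+}\qquad(1\le i\le n).
\end{equation}
Note that $\frac12+\frac{(b-1-\kappa)_+}{2\gamma}=\frac1{1+\rho}$ and $\mu(1+\rho)<\gamma$. So H\"older's inequality for $F_i^N=2z_i^N\psi_i^N$, together with \eqref{r}, shows that
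\begin{equation}\label{bounds2}
F_i^N\text{ and }\tilde r_i(u^N)\text{ are bounded in }L^{1+\rho}(Q_T),\quad r_i^D(u^N)\text{ is bounded in }L^{\gamma/\eta}(Q_T).
\end{equation}

\medskip\noindent
{\bf Step 3: the limit $N\to\infty$.}
Pass to a diagonal subsequence such that, for every $T$, the fluxes $F_i^N$ converge weakly in $L^{1+\rho}(Q_T)$ and the reactions $r_i(u^N)$ converge weakly in $L^{\min\{1+\rho,\gamma/\eta\}}(Q_T)$. Summing the equations $P(w^j)=0$ gives, for $t\ge0$ and $\phi\in V_N$,
\begin{equation}\label{weakN}
\int_\Omega\big(u_i^N(t)-\bar u_i^0\big)\phi\,dx=\int_0^{\tau\lceil t/\tau\rceil}\!\!\int_\Omega\big(r_i(u^N)\phi-\alpha_iF_i^N\cdot\na\phi\big)\,dx\,dt'.
\end{equation}
Fix $t$ and $\phi\in\bigcup_kV_k$. The right-hand side converges, because the integral over $(t,\tau\lceil t/\tau\rceil)$ tends to zero by \eqref{bounds2}. Also $\bar u^0\to u^0$ uniformly. These $\phi$ are dense in $L^2(\Omega)$ and $0\le u_i^N\le1$, so $u^N(t)$ has a weak limit $u(t)$ in $L^2(\Omega)^n$ for every $t$. By Lemma~\ref{lem.comp}, a further subsequence converges to $u$ a.e.\ in $\Omega\times(0,\infty)$. Fatou's lemma gives $(1-M)^{-\gamma}\in L^1(Q_T)$, and so $u\in\cD_0$ a.e.

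Consequently $f(u^N)\to f(u)$ a.e.\ for every continuous function $f$ on $\cD_0$. If $|f|\le C(1-M)^{-k}$ for some $k<\gamma$, the convergence also holds in $L^1(Q_T)$, by \eqref{bounds} and Vitali's theorem. In view of \eqref{r}, \eqref{ent} and \eqref{zi}, we obtain
\[
r(u^N)\to r(u),\quad h^*(u^N)\to h^*(u)\quad\text{in }L^1(Q_T),\qquad z_i^N\to z_i(u)\quad\text{in }L^2(Q_T)\quad(i\ge1).
\]
By \eqref{bounds}, $z^N-z(u_D)\rightharpoonup z(u)-z(u_D)$ in $L^2(0,T;H^1_D)^{n+1}$. The functions $\beta_i(u^N)$ are uniformly bounded and converge a.e. Thus \eqref{flux} gives $\psi_i^N\rightharpoonup\psi_i$ in $L^2(Q_T)$, and the weak limit of $F_i^N$ is $2z_i\psi_i=F_i$.

Letting $N\to\infty$ in \eqref{weakN} proves \eqref{weak} for $\phi\in\bigcup_kV_k$. The limit inherits the bounds \eqref{bounds2}, so \eqref{weak} extends to all $\phi\in X$. It follows from \eqref{weak} that $u$ is weakly continuous and that $\pa_tu_i$ is given by the functional
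\[
\phi\mapsto\int_{Q_T}\big(r_i^D(u)\phi+\tilde r_i(u)\phi-\alpha_iF_i\cdot\na\phi\big)\,dx\,dt .
\]
This functional is continuous on $L^m(0,T;W^{1,m}(\Omega))\cap L^\ell(Q_T)$. Hence $u$ is a weak solution and \eqref{c4} holds.

\medskip\noindent
{\bf Step 4: entropy inequality and remaining bounds.}
Let $0\le\zeta\in C_c^1(0,\infty)$. For small $\tau$, inequality \eqref{dei} gives
\[
\int_0^\infty\Big(H[u^N]\,\frac{\zeta(t)-\zeta(t+\tau)}\tau+2I[u^N]\,\zeta\Big)dt\le\int_0^\infty\big(C_1H[u^N]+C_2\big)\zeta\,dt .
\]
We know that $H[u^N]\to H[u]$ in $L^1(0,T)$ and $\psi^N\rightharpoonup\psi$ in $L^2(Q_T)$. So \eqref{ei} follows by weak lower semicontinuity. Also $H[u]\le C_T$ a.e.\ in $(0,T)$, which together with \eqref{ent} completes the proof of \eqref{c3}.

Let $y^N=(M^N)^{(a+1)/2}$. Since $|\na y^N|\le|\na z_0^N|$, we have $y^N\rightharpoonup M^{(a+1)/2}$ in $L^2(0,T;H^1(\Omega))$, which completes \eqref{c1}. It follows that $y^N\na u_i^N=\na(y^Nu_i^N)-u_i^N\na y^N$ converges to $M^{(a+1)/2}\na u_i$ as a distribution. By \eqref{key}, the sequence $(1-M^N)^\theta y^N\na u_i^N$ is bounded in $L^2(Q_T)$. As $\frac12+\frac\theta\gamma=\frac1\sigma<1$, H\"older's inequality and \eqref{bounds} show that $y^N\na u_i^N$ is bounded, hence weakly convergent, in $L^\sigma(Q_T)$. The weights $(1-M^N)^\theta$ are uniformly bounded and converge a.e., so both bounds pass to the limit. This is \eqref{c2}. \qed

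\section{Proof of Theorem~\ref{thm.decay}}\label{sec.decay}

Write $z_D=z(u_D)$. We claim that
\begin{equation}\label{hz}
h^*(u)\le C|z(u)-z_D|^2\qquad\text{for all }u\in\cD .
\end{equation}
The map $Y$ in \eqref{Y} is Lipschitz near $z_D$. If $|z(u)-z_D|\le\delta$ with $\delta$ small and fixed, Taylor's formula therefore gives $h^*(u)\le C|u-u_D|^2\le C|z(u)-z_D|^2$. If $|z(u)-z_D|>\delta$, then \eqref{ent} and $\kappa<\gamma$ give $h^*(u)\le C(1+z_0^2)\le C|z(u)-z_D|^2$. This proves \eqref{hz}.

By \eqref{hz} and \eqref{poin}, there is $\lambda>0$ with
\begin{equation}\label{eed}
\lambda H[u]\le2I[u]\qquad\text{for all regular }u .
\end{equation}
Since $C_1=C_2=0$, inequality \eqref{dei} yields $(1+\lambda\tau)H[\bar u^j]\le H[\bar u^{j-1}]$. Using $h''\ge\mathrm{Id}$, we obtain
\[
\|u^N(t)-u_D\|_{L^2(\Omega)}^2\le2H[u^N(t)]\le2(1+\lambda\tau)^{-t/\tau}H[u^0].
\]
The theorem follows because $u^N(t)\rightharpoonup u(t)$ for every $t$. \qed

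\section{Appendix: the weight in the gradient estimate}

Let $\kappa>b-1$. We construct regular, time-independent functions for which $H[u]$ and $I[u]$ stay bounded while $\|M^{(a+1)/2}\na u_1\|_{L^2(\Omega)}\to\infty$.

Take $d=3$, $n=2$, $0\in\Omega$ and $u_D=(M_D/2,M_D/2)$. For small $\eps>0$ put $R=\eps^\gamma$. Let $M=1-\eps$ in the ball $B_R$, let $M=M_D$ outside $B_{2R}$, and let $z_0=\Theta(M)$ be affine in $|x|$ in between. Then
\[
\int_\Omega|\na z_0|^2dx\le C\eps^{-\gamma}R^{-2}R^3=C .
\]
Choose an oscillating function $f\in C_c^\infty(B_R)$ with $|f|\le1/4$ and $\int|\na f|^2dx=\eps^{b-1-\kappa}$, and set $u=M(\frac12+f,\frac12-f)$. By \eqref{polar},
\[
I[u]\le C+C\eps^{1+\kappa-b}\int_\Omega|\na f|^2dx\le C,
\]
and then $H[u]\le C$ by \eqref{eed}. On the other hand,
\[
\int_\Omega M^{a+1}|\na u_1|^2dx\ge(1-\eps)^{a+1}\eps^{b-1-\kappa}\to\infty\qquad\text{as }\eps\to0 .
\]
These functions are not solutions of \eqref{eq}. They show that the entropy estimates do not imply the unweighted bound discussed in Remark~\ref{rem}, but they do not disprove that bound for solutions.

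\end{document}
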